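# The Insulator–Metal Boundary with Strong Structural and Spin Disorder: Exact Results at Large Coordination Number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider electrons subject to site disorder $\Delta$ and an exchange coupling $J$ to randomly oriented classical moments. The insulator–metal boundary of this model has been known from finite size numerics. We determine it, with proof, on the Bethe lattice of large branching number $K$. The critical disorder is $(\lambda+o(1))\,4tK\ln K$, where $t$ is the hopping. The factor $\lambda$ equals $\frac12+\frac1{\sqrt3}$ for $J\sim t$, rises along an explicit curve to $\frac43$ for $J\sim\Delta$, and drops to $\frac23$ when only one spin subband meets the Fermi level. We prove dynamical localisation above the boundary and purely absolutely continuous spectrum below it. This establishes, on this lattice, the re-entrant transition with increasing $J$ and the disorder induced metal at half-filling.

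## I. Introduction

Random magnetic moments act on a disordered conductor in two opposite ways. Weak spin flip scattering opposes localisation, while strong coupling reduces the effective hopping and assists it. The simplest model containing both effects is

$$(H\psi)(x)=-t\sum_{y\sim x}\psi(y)+V_x\psi(x),\qquad V_x=\epsilon_x-J\,\mathbf S_x\cdot\boldsymbol\sigma . \tag{1}$$

Here $\psi(x)\in\mathbb C^2$ and $\boldsymbol\sigma$ are the Pauli matrices. The $\epsilon_x$ are uniform on $[-\Delta/2,\Delta/2]$, the $\mathbf S_x$ are uniform on the unit sphere, and all are independent.

Kumar and Majumdar [1,2] mapped the phase diagram of (1) on the cubic lattice by extrapolating finite size conductivities. Their $J'$ is the level splitting $2J$. At density $n=0.5$ they found that the critical disorder rises from $16.5t$ to about $27t$ as the coupling grows, and then falls to about $12t$. They suggested a limiting ratio of $2/3$ from a band narrowing estimate. There are also numerical studies of the double exchange limit [3] and of the weak coupling shift [4], and a proof of band edge localisation for dilute moments [5].

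For spinless electrons on the Bethe lattice, Abou-Chacra, Anderson and Thouless [6] predicted the critical disorder

$$\Delta_0=4tK\ln K\qquad(K\to\infty).$$

Bapst [7] proved the corresponding formula for Lipschitz site densities, using the resonance criterion of Aizenman and Warzel [8]. Aggarwal and Lopatto [9] proved the existence of sharp mobility edges for regular unbounded potentials. For matrix potentials, extended states are known at weak disorder [10] and through resonances for ensembles of GOE type [11].

These works do not give (i) an analytic boundary at nonzero $J$, (ii) a proof of its non-monotonic shape, or (iii) the scale of $J$ on which spin flips shift it. We settle all three on the Bethe lattice with coordination $K+1$, for large $K$.

Section II sets up the method and Section III states the results. Sections IV and V contain the proofs.

## II. Analytic scheme

### A. Parameters

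Put $L=\ln(\Delta/t)$. At $t=0$ the spectrum consists of the two subbands $[\pm J-\Delta/2,\pm J+\Delta/2]$. Call an energy $E$ *$\delta$-regular* if it is at least $\delta\Delta$ from all four subband edges. Let $m$ be the number of subbands containing $E$.

We assume throughout that $\Delta\ge Kt$ and $J\ge t/L$. The hopping has norm $2t\sqrt K=o(\Delta)$, so regular energies with $m=0$ lie outside the spectrum for large $K$. For $m=1,2$ define

$$q=\frac{2m}3,\qquad \alpha=\begin{cases}0,&m=1,\\ \min\{1,\ L^{-1}\ln(\Delta/J)\},&m=2,\end{cases}$$

$$\bar M=\begin{pmatrix}\alpha/2+q(1-\alpha)&q\alpha/2\\ 1-\alpha/2&\alpha/2\end{pmatrix}. \tag{2}$$

The leading eigenvalue of $\bar M$ is

$$\lambda=\frac23\quad(m=1),\qquad \lambda=\frac{4-\alpha+2\sqrt{4-2\alpha+\alpha^2}}6\quad(m=2). \tag{3}$$

Its right eigenvector is $(1,f)$, with $f=(2-\alpha)/(2\lambda-\alpha)$. We have $f\ge3/8$ and $\lambda f\le1$ always, and $f\le1$ if $m=2$.

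Except in Section III we set $\Delta=1$ and $\mu=t^\alpha$. Then

$$Kt\le1,\qquad t\le\mu\le1,\qquad J\ge\mu/L,\qquad J\le\mu\ \text{ if }m=2 .$$

For $m=1$ the third inequality holds because regularity forces $J\ge\delta$. The letter $C$ denotes absolute constants. The symbol $o(1)$ refers to $L\to\infty$ at fixed $\delta$, uniformly in everything else.

### B. The recursion

Let $\Gamma$ be the $2\times2$ Green function at the root of a branch, at $z=E+i\eta$. The branch contributes a self-energy $t^2\Gamma$ to its parent. The Schur complement formula gives

$$\Gamma=\Big(V-z-\sum_jB_j\Big)^{-1},\qquad B_j=t^2\Gamma_j, \tag{4}$$

where the $\Gamma_j$ belong to the sub-branches. They are independent, and their laws are invariant under spin rotations.

Single out one incoming self-energy $B$, and let $\Sigma$ be the sum of the others (at most $K$ terms). With $\operatorname{Re}$ denoting the Hermitian part, write

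$$A=-E-J\mathbf S\cdot\boldsymbol\sigma-\operatorname{Re}(\Sigma+B),\qquad g=(\epsilon+A)^{-1}=\sum_\pm\frac{P_\pm}{\epsilon-e_\pm}.$$

The $P_\pm$ are orthogonal rank one projections. Put $h=(e_+-e_-)/2\ge0$ and $d=\min_\pm|\epsilon-e_\pm|=1/\|g\|$.

### C. The spin average

Let $P_v$ project on the spinor $v$. We distinguish two types of self-energy.

- **Type 0:** $\|B\|\le\mu L^{-3}$.
- **Type 1 with axis $v$:** $\|B-bP_v\|\le|b|/L$ for some real $b$ with $\mu L^3\le|b|\le L^{-3}$.

The types are exclusive, and type 1 requires $m=2$.

**Lemma 1.** Fix $B$. The probability that $h<\mu L^{-2}$ is at most $1/L$. Moreover, there is a rotation invariant event $\mathcal G$, depending only on $(\mathbf S,\Sigma)$ and of probability at least $1-C/L$, with the following properties.

(i) If $B$ has either type, then on $\mathcal G$ we have $h\ge\mu L^{-2}$ and $|e_\pm-(E\pm J)|\le3L^{-3}$.

(ii) If $B$ has type 0 and $m=2$, then $h\le3\mu L^2$ on $\mathcal G$. For type 0 and either value of $m$, every spinor $w$ satisfies

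$$\mathbb E\big[|P_\pm w|;\ \mathcal G\cap\mathcal Q\big]=(\tfrac23+o(1))|w| .$$

Here $\mathcal Q$ is any rotation invariant event of probability at least $1-1/L$ determined by the other branches.

(iii) If $B$ has type 1 with axis $v$, then on $\mathcal G$ one of $P_\pm$ is within $C/L$ of $P_v$.

The proof is in the Appendix. Each resonant level thus carries a mean spin overlap $2/3$, which explains $q$. A strong resonance, however, locks the quantisation axis of the next site to the electron spin and removes the factor $q$ there. This is why the growth rate is the eigenvalue of a matrix.

## III. The phase diagram

### A. Global features

Define

$$\Lambda=4\lambda K\,\frac t\Delta\,\ln\frac\Delta t ,$$

and let $1_x$ project on site $x$.

**Theorem.** For each $0<\delta<1/4$ there are $K_0$ and $C_\delta$ such that the following holds. Let $K\ge K_0$, $\Delta\ge Kt$ and $J\ge t/L$. Let $I$ be an open interval of $\delta$-regular energies with $m\ge1$.

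**(a)** If $\Lambda\le1-\delta$, then

$$\mathbb E\sup_{|\varphi|\le1}\big\|1_y\,(\varphi\mathbf 1_I)(H)\,1_x\big\|\le C\Big(\frac{1-\delta/2}{K}\Big)^{\operatorname{dist}(x,y)}, \tag{5}$$

with the supremum over Borel functions. The spectrum in $I$ is almost surely pure point.

**(b)** If $\Lambda\ge1+\delta$, then almost surely the spectrum contains $I$ and is purely absolutely continuous there. For every $E\in I$ and $0<\eta\le t^2/(2\Delta)$,

$$\mathbb P\Big(\|\operatorname{Im}\Gamma(E+i\eta)\|>\frac1{2K\Delta}\Big)\ge K^{-C_\delta}. \tag{6}$$

The boundary is therefore $\Delta_c=(\lambda+o(1))\Delta_0$. No upper bound on $J$ is needed, so the estimates are uniform in the double exchange limit.

The two phases also differ in d.c. transport. Attach a contact with self-energy $-i\gamma$ at $x$, and let $\Sigma_x$ be the total self-energy of the tree at $x$ and at energy $E+i0$. The Landauer transmission to infinity (compare [12]) is

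$$4\gamma\operatorname{tr}\big[G_\gamma(\operatorname{Im}\Sigma_x)G_\gamma^*\big],\qquad G_\gamma=(V_x-E-\Sigma_x-i\gamma)^{-1}.$$

For almost every $E\in I$ it vanishes in case (a), where $\operatorname{Im}\Sigma_x=0$. It is almost surely positive in case (b), by Section V C.

### B. Transport regimes

The electron density $n(E)$ differs by $o(1)$ from its $t=0$ value. To see this, bracket the Fermi step between smooth steps $\varphi$ and use $\|\varphi(H)-\varphi(V)\|\le\|H-V\|\int|\widehat{\varphi'}|$. By particle–hole symmetry we may take $0<n\le1$. Away from the subband edges, $m=2$ exactly when $2J<n\Delta$.

**1. Generic density.** For fixed $0<n<1$ the theorem gives:

| Coupling | $\lim_{K\to\infty}\Delta_c/\Delta_0$ |
|---|---|
| $J/t$ fixed and positive | $\frac12+\frac1{\sqrt3}\approx1.077$ |
| $J=tK^{1-\alpha}$, $0<\alpha<1$ | $\big(4-\alpha+2\sqrt{4-2\alpha+\alpha^2}\big)/6$ |
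| $2J/\Delta$ fixed in $(0,n)$ | $4/3$ |
| $2J/\Delta$ above $n$ by a fixed margin | $2/3$ |

Fix $W=\Delta/\Delta_0$ between $\frac12+\frac1{\sqrt3}$ and $\frac43$. Increasing $J$ then drives the sequence insulator–metal–insulator. The first transition is at

$$J=tK^{1-\alpha_c+o(1)},\qquad \alpha_c=2W-4\sqrt{W(W-1)},$$

and the second is at $2J=(n+o(1))\Delta$.

**2. Half-filling.** At $n=1$ and fixed $j=2J/\Delta_0>0$, the system has a gap for $W<j$. It is metallic for $j<W<4/3$ and Anderson localised for $W>\max(j,4/3)$. Structural disorder therefore turns the split band insulator into a metal, as observed numerically in [1].

## IV. The insulating phase

We follow the fractional moment method [13] and, like Bapst [7], use a test function for the transfer operator. Our test function depends on the spin state and looks one site ahead.

### A. The test function

Restrict $H$ to a finite ball and take $E\in I$ real, so that all self-energies are Hermitian. Let $x=x_0,\dots,x_r=y$ be a path with $r\ge1$; the case $r=0$ of (5) is trivial. Let $\Sigma_k$ be the self-energy at $x_k$ from branches off the path.

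Start from $B_0=0$ and a unit spinor $w_0$. With $g_k$ formed from $(\epsilon_{x_k},\mathbf S_{x_k},\Sigma_k,B_k)$, set

$$B_{k+1}=t^2g_k,\qquad w_{k+1}=tg_kw_k .$$

The resolvent identity gives $G(y,x;E)w_0=g_rw_r$. The pair $(B_k,w_k)$ is independent of $(\epsilon_{x_k},\mathbf S_{x_k},\Sigma_k)$.

Put $\tilde w=(A-i)^{-1}w$. Since $g(A-i)=1-(\epsilon+i)g$,

$$|gw|\le(1+2/d)\,|\tilde w|,\qquad |\tilde w|\le|w| . \tag{7}$$

Let $N_k(B,w)$ be the average of $|\tilde w|$ over $(\mathbf S_{x_k},\Sigma_k)$. For a constant $C_0\ge1$ fixed below, define

$$F_k(B,w)=\begin{cases}|w|,&B\text{ of type 0},\\ f|P_vw|+3|(1-P_v)w|,&B\text{ of type 1 with an eigenvector }v\text{ as axis},\\ 3|w|,&\text{all other }B\text{ with }\|B\|\le1,\\ C_0N_k(B,w),&\|B\|>1 .\end{cases}$$

This is a norm in $w$, and $N_k\le CF_k$.

**Lemma 2.** For all Hermitian $B$ and all $w$,

$$\mathbb E\,F_{k+1}(t^2g,tgw)\le4tL(\lambda+o(1))\,F_k(B,w).$$

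*Proof.* Fix $(\mathbf S,\Sigma)$, and let $\Phi$ be the integral of $F_{k+1}(t^2g,tgw)$ over $\epsilon\in[-\frac12,\frac12]$.

*Step 1: the range $d<t^2$.* Put $D=(-E-J\mathbf S_{x_{k+1}}\cdot\boldsymbol\sigma-\Sigma_{k+1}-i)^{-1}$ and $Q=(\epsilon+A-t^2D)^{-1}$. Then $(D^{-1}-t^2g)^{-1}g=DQ$. Hence $N_{k+1}(t^2g,tgw)$ is the average of $t|DQw|$ over $D$. Since $\|D\|\le1$ and $Qw=\tilde w-Q(\epsilon+i-t^2D)\tilde w$,

$$|DQw|\le(1+3\|DQ\|)\,|\tilde w| .$$

Now $\operatorname{Im}D=D^*D$, so $\operatorname{Im}Q=t^2(DQ)^*DQ$. Identity (A2) of the Appendix gives $\int\|DQ\|^2d\epsilon\le2\pi/t^2$. The set $d<t^2$ has length at most $4t^2$. By Cauchy–Schwarz it contributes at most $CC_0t|\tilde w|$ to $\Phi$.

*Step 2: the case $\|B\|>1$.* For $d\ge t^2$ we have $F_{k+1}\le4t|gw|$, and $\int_{d\ge t^2}d\epsilon/d\le8L$. By (7) this range contributes at most $C_0tL|\tilde w|$, if $C_0$ is a large absolute constant. Fix such a $C_0$ and average over $(\mathbf S,\Sigma)$. The result is at most $(1+o(1))tL\,F_k$, which suffices because $4\lambda\ge8/3$.

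*Step 3: a general bound for $\|B\|\le1$.* Now $F_k\ge\frac38|w|$, so errors $o(tL)|w|$ are harmless. Steps 1 and 2 show that $\Phi\le CtL|w|$ always. We may therefore discard events of probability $O(1/L)$, and assume $h\ge\mu L^{-2}$. Write $\Omega=|P_+w|+|P_-w|$, and split the range $d\ge t^2$ into three parts.

- For $d\ge t^2L^3/\mu$, the matrix $t^2g$ has type 0. Use $|gw|\le\sum_\pm|P_\pm w|/|\epsilon-e_\pm|$. The contribution is at most $2t\ln(\mu/t^2)\,\Omega=4tL(1-\alpha/2)\,\Omega$.

- For $t^2L^5\le d\le t^2/(\mu L^5)$, we have $d\le hL^{-3}$, since $t\le\mu$. So $t^2g$ has type 1, with axis given by the nearer pole. That pole contributes at most $2ft\ln(1/\mu)\,\Omega=4tL(f\alpha/2)\,\Omega$. The other pole is at distance at least $h$ and contributes $O(tL^{-3})|w|$.

- The remaining values of $d$ lie in two intervals, each with endpoint ratio at most $L^8$. They contribute $O(t\ln L)|w|$.

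The second row of the eigenvalue equation for (2) now gives

$$\Phi\le4tL\,\lambda f\,\Omega+o(tL)|w| . \tag{8}$$

As $\lambda f\,\Omega\le\sqrt2|w|\le3\lambda|w|$, this proves the lemma whenever $F_k=3|w|$.

*Step 4: type 1.* For $w\parallel v$, Lemma 1(iii) gives $\Omega=(1+o(1))|w|$ on $\mathcal G$, and (8) is the required bound. For $w\perp v$, Step 3 applies. The triangle inequality covers general $w$.

*Step 5: type 0.* Work on $\mathcal G$. If $m=1$, one pole is at least $\delta/2$ outside the integration interval and contributes $O(t/\delta)|w|$. Only one term of $\Omega$ remains in (8), and $\lambda f=1$. Its average is $(\frac23+o(1))|w|$, as required.

If $m=2$, then $e_+-e_-\le6\mu L^2$, and we refine the first range of Step 3. The set $d\ge\mu L^3$ lies outside $[e_-,e_+]$. There $|gw|\le|w|/d$ gives a contribution of at most $2t\alpha L|w|$. On the rest of that range both distances $|\epsilon-e_\pm|$ lie in $[t^2L^3/\mu,\,2\mu L^3]$, which gives at most $2t\ln(2\mu^2/t^2)\,\Omega$. Thus

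$$\Phi\le4tL\Big[\frac\alpha2|w|+\Big(1-\alpha+\frac{f\alpha}2\Big)\Omega\Big]+o(tL)|w| .$$

By Lemma 1(ii), $\Omega$ averages to $(q+o(1))|w|$. The first row of the eigenvalue equation finishes the proof. ∎

### B. Proof of (a)

Put $\theta=1-\delta/2$. Iterating Lemma 2 gives $\mathbb E\,N_r(B_r,w_r)\le C(\theta/K)^r$. For $\frac12\le s<1$, integrate the $s$-th power of (7) over the last site energy and apply Jensen's inequality. This yields

$$\mathbb E\|G(y,x;E)\|^s\le\frac C{1-s}\,(\theta/K)^{rs}.$$

Let $E_j$ and $\Pi_j$ be the eigenvalues and eigenprojections in the ball. Integrating near each pole gives

$$\sum_{E_j\in I}\|1_y\Pi_j1_x\|\le\liminf_{s\uparrow1}\frac{1-s}2\int_I\|G(y,x;E)\|^s\,dE .$$

Since $|I|\le1$, Fatou's lemma bounds the mean of the left side by $C(\theta/K)^r$, uniformly in the ball.

Strong convergence and Fatou's lemma pass this bound to the infinite tree for continuous $\varphi$ supported in $I$. Approximation extends it to Borel $\varphi$, which is (5). The right side of (5) is summable over $y$. Taking $\varphi$ to be the time evolution, the RAGE theorem [13] excludes continuous spectrum in $I$. ∎

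## V. The metallic phase

We use the instability of a small imaginary self-energy, as proposed in [6]. We make it rigorous through an inequality for tail probabilities.

### A. One step of growth

Take the infinite rooted tree, with $E\in I$ and $0<\eta\le t^2/2$. Write $B'=t^2\Gamma$ for the output of (4), and put $Y=\eta+\sum_j\operatorname{Im}B_j$. Then $\operatorname{Im}\Gamma=\Gamma Y\Gamma^*$, so

$$\operatorname{Im}B_1\ge ww^*\quad\Longrightarrow\quad\operatorname{Im}B'\ge w'w'^*,\qquad w'=t\Gamma w . \tag{9}$$

Define the *amplitude* $\rho(B)$ as the largest $|w|$ with $\operatorname{Im}B\ge ww^*$. For type 0 any $w$ is allowed, and for type 1 we require $w$ to be an axis. Set $\rho=0$ if there is no such $w$ or if $B$ has neither type. Both type and amplitude are rotation invariant. Let

$$T_\tau(u)=\mathbb P(\text{type }\tau,\ \rho\ge u),\qquad T=T_0+T_1,\qquad p=\mathbb P\big(\|\operatorname{Im}B'\|>t^2/(2K)\big).$$

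Then $\mathbb P(\|Y\|>t^2)\le Kp$. Our aim is a lower bound on $p$.

Put $\omega=10L^{-1}\ln L$. Let $\mathbf 1_a,\mathbf 1_b,\mathbf 1_c$ be the indicators of the following intervals, some of which may be empty:

$$\mathcal D_a=[-1+\omega,\ \alpha-1-\omega],\qquad \mathcal D_b=[\alpha-1+\omega,\ 1-\alpha-\omega],\qquad \mathcal D_c=-\mathcal D_a .$$

Define a kernel with indices $\tau,\tau'\in\{0,1\}$ by

$$M(\xi)=\frac12\begin{pmatrix}\mathbf 1_a+q\mathbf 1_b&q\mathbf 1_c\\ \mathbf 1_a+\mathbf 1_b&\mathbf 1_c\end{pmatrix}(\xi).$$

**Lemma 3.** Condition on $B_1$, of type $\tau$ and positive amplitude. Let $\mathcal Q$ be as in Lemma 1, and let $M_{\tau\tau'}(\xi)>0$. With probability at least $(4-o(1))M_{\tau\tau'}(\xi)\,t^{1+\xi}$, the event $\mathcal Q$ occurs together with one of the following:

- $\|Y\|>t^2$;
- $B'$ has type $\tau'$ and $\rho(B')\ge t^{-\xi}\rho(B_1)$.

*Proof.* Let $w$ realise $\rho(B_1)$ and put $X=t^{1+\xi}\le L^{-10}$. Work on $\mathcal G\cap\mathcal Q$. We construct sets of $\epsilon$ on which

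$$d\ge t^2L^7,\qquad |gw|\ge\frac{|w|}{(1-1/L)X}. \tag{10}$$

If $\|Y\|\le t^2$, then $\Gamma=(1-igY)^{-1}g$ with $\|gY\|\le L^{-7}$. So (10) gives $|w'|\ge t^{-\xi}|w|$ and $\|B'\|\le2t^2/d$. By (9), it remains to check the type of $B'$ and the length of each set.

*The case $\xi\in\mathcal D_b\cup\mathcal D_c$.* Here $X\le\mu L^{-10}\le hL^{-8}$. Consider each sign with $|E\pm J|<\frac12$ and $\chi_\pm:=|P_\pm w|/|w|\ge1/L$, and take

$$\chi_\pm X/L\le|\epsilon-e_\pm|\le(1-1/L)\chi_\pm X .$$

These sets are disjoint and lie in $[-\frac12,\frac12]$. On them $X/L^2\le d\le X$. Since $|gw|\ge|P_\pm w|/d$, (10) holds. By Lemma 1 their mean total length is $(2q-o(1))X$ for $\tau=0$, and at least $(2-o(1))X$ for $\tau=1$.

If $\xi\in\mathcal D_b$, then $d\ge t^2L^8/\mu$, so $B'$ has type 0.

If $\xi\in\mathcal D_c$, then $b=t^2/(\epsilon-e_\pm)$ satisfies $\mu L^{10}\le|b|\le L^{-8}$, and $B'=b\,(P_\pm+O(L^{-7}))$. Because $\chi_\pm\ge1/L$, we get $P_{w'}=P_\pm+O(L^{-6})$. Hence $B'$ has type 1 with axis $w'$.

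*The case $\xi\in\mathcal D_a$.* Here $m=2$ and $X\ge\mu L^{10}$. For $\tau=0$ let $e=e_+$. For $\tau=1$ let $e$ be the pole aligned with $w$. Take

$$|\epsilon-e|\le(1-L^{-1/2})X,\qquad d\ge\mu L^7 .$$

This set lies in $[-\frac12,\frac12]$ and has length $(2-o(1))X$. For $\tau=0$ both poles are within $(1-1/L)X$ of $\epsilon$, because $h\le3\mu L^2$. For $\tau=1$ the aligned pole has overlap at least $1-C/L$. In both cases (10) holds. Finally $d\ge t^2L^7/\mu$, so $B'$ has type 0. ∎

Each entry of $M$ is constant on each of at most two intervals. Across the gap between them, $t^\xi$ falls by $L^{-20}$. Given any real $\xi_0$, apply Lemma 3 at the first point of the support in $[\xi_0,\infty)$. The probability in the lemma, with gain $t^{-\xi_0}$, is then at least

$$(1-o(1))\,4tL\int_{\xi_0}^\infty M_{\tau\tau'}(\xi)\,t^\xi\,d\xi . \tag{11}$$

### B. Proof of (6)

*The tail inequality.* We have $\operatorname{Im}B'>0$, and by (A1) the probability of type 0 exceeds $1/2$. So $u_0=\sup\{u:T(u)\ge1/(KL)\}$ is positive and finite, with

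$$T(u_0)\ge\frac1{KL},\qquad\mathbb P(\rho>u_0)\le\frac1{KL}.$$

Let $\mathcal Q_j$ be the event that all branches other than $j$ have $\rho\le u_0$. It has probability at least $1-1/L$. The $K$ events $\{\rho(B_j)>u_0\}\cap\mathcal Q_j$ are disjoint.

Set $U_\tau(y)=t^{-y}T_\tau(u_0t^{-y})$ for $y>0$, and $U_\tau(y)=0$ otherwise. Average (11) over $B_j$ and sum over $j$. For $y>0$ this gives

$$U_{\tau'}(y)\ge(1-o(1))\frac\Lambda\lambda\sum_\tau\int M_{\tau\tau'}(\xi)\,U_\tau(y-\xi)\,d\xi-Kp\,t^{-y}. \tag{12}$$

*A crude lower bound.* The set $\mathcal D_b\cup\mathcal D_c$ contains a point $\xi\ge1/4$. Lemma 3, applied to a single branch with $\mathcal Q$ the sure event, gives $T(ut^{-1/4})\ge t^2T(u)-Kp$. Iterating from $T(u_0)\ge t^2$, we obtain for any $\ell>0$

$$U_0(y)+U_1(y)\ge t^{8\ell+4}-2Kp\qquad(0<y\le\ell). \tag{13}$$

*An oscillating test function.* We use a truncated cosine, a device familiar from travelling fronts with a cutoff [14]. Let $\hat M(\kappa)=\int M(\xi)e^{i\kappa\xi}d\xi$, and put

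$$\hat a=\tfrac12\int_{\mathcal D_a}e^{i\kappa\xi}d\xi,\qquad\hat b=\tfrac12\int_{\mathcal D_b}e^{i\kappa\xi}d\xi .$$

Since $\mathcal D_b$ is symmetric and $\mathcal D_c=-\mathcal D_a$, both

$$\operatorname{tr}\hat M=2\operatorname{Re}\hat a+q\hat b,\qquad\det\hat M=(1-q)|\hat a|^2$$

are real. Also $\hat M=\bar M+O(\kappa+\omega)$, and the two eigenvalues of $\bar M$ differ by at least $2/3$. So $\hat M$ has a *real* eigenvalue $\lambda_\kappa=\lambda+O(\kappa+\omega)$. Its right eigenvector is $(c_0,c_1)=(1,\,f+O(\kappa+\omega))$.

Fix $0<\kappa\le\pi/8$, depending only on $\delta$, so small that for large $L$ we have $|\arg c_1|\le\pi/8$, $|c_1|\ge1/4$, and a value of at least $1+\delta/2$ for $(1-o(1))\Lambda\lambda_\kappa/\lambda$. Put $\ell=2\pi/\kappa$, and define

$$\psi_\tau(y)=|c_\tau|\cos(\kappa y-\pi+\arg c_\tau)$$

where the argument of the cosine lies in $[-\pi/2,\pi/2]$. Set $\psi_\tau=0$ elsewhere. Both supports lie in $(0,\ell)$. We claim that

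$$\sum_{\tau'}\int M_{\tau\tau'}(\xi)\,\psi_{\tau'}(y+\xi)\,d\xi\ge\lambda_\kappa\psi_\tau(y). \tag{14}$$

The untruncated cosines satisfy (14) with equality. For $y$ in the support of $\psi_\tau$, every phase on the left has modulus below $3\pi/2$, and there truncation only increases the cosine. For other $y$ the right side vanishes. This proves the claim.

Let $\mathcal Z=\sum_\tau\int\psi_\tau U_\tau\,dy$, which is finite. Multiply (12) by $\psi_{\tau'}$, integrate, sum over $\tau'$ and use (14). We find

$$\mathcal Z\ge(1+\delta/2)\,\mathcal Z-C\ell Kp\,t^{-\ell},\qquad\text{so}\qquad \mathcal Z\le C\delta^{-1}\ell Kp\,t^{-\ell}.$$

On $|\kappa y-\pi|\le\pi/8$ both $\psi_\tau$ are bounded below by an absolute constant. So (13) gives $\mathcal Z\ge C^{-1}(t^{8\ell+4}-2Kp)$. Combining the two bounds with $K\le1/t$ yields $p\ge t^{9\ell+6}$ for large $L$. Finally, $\Lambda\ge1$ implies $t\ge K^{-2}$. This proves (6).

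### C. The spectral type

The last step follows standard lines [8,13]. For almost every $E\in I$, the limit $\Gamma(E+i0)$ exists almost surely. By (4) it is invertible and satisfies

$$\operatorname{Im}\Gamma=t^2\,\Gamma\Big(\sum_j\operatorname{Im}\Gamma_j\Big)\Gamma^* .$$

Hence $\pi_0=\mathbb P(\operatorname{Im}\Gamma=0)$ obeys $\pi_0=\pi_0^K$. The bound (6) is uniform in $\eta$, so $\pi_0<1$, and therefore $\pi_0=0$.

The kernel of $\operatorname{Im}\Gamma$ is thus at most a line. By rotation invariance, two independent copies almost surely have no common null vector. So $\operatorname{Im}\Sigma_x(E+i0)$ is almost surely positive definite.

By Fubini's theorem, almost surely the set $\mathcal N\subset I$ of energies where this fails has Lebesgue measure zero. It does not depend on $\epsilon_x$. Off $\mathcal N$, the matrix $G(x,x;E+i0)$ is finite with positive definite imaginary part.

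Let $\nu_x$ be the spectral measure at $x$, traced over spin. Its density is therefore positive almost everywhere in $I$, and its singular part in $I$ is carried by $\mathcal N$. By (A2), $\int_{\mathbb R}\nu_x\,d\epsilon_x$ is twice Lebesgue measure. Hence $\nu_x(\mathcal N)=0$ almost surely. This holds for every site $x$, which proves (b). ∎

## VI. Concluding remarks

We have obtained matching upper and lower bounds on the critical disorder as a function of density and exchange coupling. The ratio $2/3$ suggested in [2] is exact in this limit. The enhancement at intermediate coupling builds up over the wide range $t\lesssim J\lesssim\Delta$ and saturates at $4/3$. Averaging successive sites independently would give $\lambda=4/3-\alpha/6$, which is too large because it misses the locking of the spin axis.

The theorem concerns the Bethe lattice at large $K$. It does not prove a transition on the cubic lattice, where the numerical ratios [2] are about $1.6$ and $0.7$, and it does not evaluate the Kubo conductivity. Couplings $J<t/L$, disorder $\Delta<Kt$ and the immediate vicinity of the subband edges are also not covered.

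## Appendix: Single site estimates

Let $Z$ be a $2\times2$ matrix with $\operatorname{Im}Z\ge0$. Bring it to triangular form by a unitary, with diagonal entries $\zeta_1,\zeta_2$ and corner entry $c$. Positivity of $\operatorname{Im}Z$ gives $|c|\le\operatorname{Im}\zeta_1+\operatorname{Im}\zeta_2$. Hence $\|(\epsilon-Z)^{-1}\|\le4/\min_j|\epsilon-\zeta_j|$, and every branch Green function obeys

$$\mathbb P(\|\Gamma\|>R)\le16/R . \tag{A1}$$

If $\operatorname{Im}Z>0$, then $\operatorname{tr}(\epsilon-Z)^{-1}=\sum_j(\epsilon-\zeta_j)^{-1}$ gives

$$\int_{\mathbb R}\operatorname{tr}\operatorname{Im}(\epsilon-Z)^{-1}\,d\epsilon=2\pi . \tag{A2}$$

*Proof of Lemma 1.* Let $\mathbf h_0\cdot\boldsymbol\sigma$ be the traceless part of $J\mathbf S\cdot\boldsymbol\sigma+\operatorname{Re}\Sigma$, and define

$$\mathcal G=\{\|\Sigma\|\le tL^2,\ |\mathbf h_0|\ge2\mu L^{-2}\}.$$

By (A1), $\mathbb E\min(\|\Gamma_j\|,L^2/t)\le CL$. Markov's inequality then gives $\mathbb P(\|\Sigma\|>tL^2)\le CKt/L\le C/L$.

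A component of $\mathbf S$ is uniform on $[-1,1]$. So $\mathbb P(|J\mathbf S+\mathbf c|<R)\le R/J$ for every fixed vector $\mathbf c$. With $J\ge\mu/L$, this proves both probability bounds.

On $\mathcal G$, either type has $\|\Sigma\|+\|B\|\le3L^{-3}$. Weyl's inequality then gives the stated location of $e_\pm$.

For type 0, $\|B\|\le|\mathbf h_0|/(2L)$. Thus $h\ge\mu L^{-2}$, and the $P_\pm$ are within $C/L$ of the eigenprojections $P^0_\pm$ of $\mathbf h_0\cdot\boldsymbol\sigma$. Conditionally on the invariant event $\mathcal G\cap\mathcal Q$, the direction of $\mathbf h_0$ is uniform. So $|P^0_\pm w|^2/|w|^2$ is uniform on $[0,1]$, and its square root has mean $2/3$. If $m=2$, also $h\le J+\|\Sigma\|+\|B\|\le3\mu L^2$.

For type 1, $J+\|\Sigma\|\le2\mu L^2\le2|b|/L$. Hence $-A-E$ is within $3|b|/L$ of $bP_v$. This gives (iii) and the lower bound on $h$. ∎

## References

1. S. Kumar and P. Majumdar, *Transport and Localisation in the Presence of Strong Structural and Spin Disorder*, arXiv:cond-mat/0504656.
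2. S. Kumar and P. Majumdar, Europhys. Lett. **65**, 75 (2004).
3. Q. Li, J. Zang, A. R. Bishop and C. M. Soukoulis, Phys. Rev. B **56**, 4541 (1997).
4. D. Jung, K. Slevin and S. Kettemann, arXiv:1507.03374.
5. D. Egli, J. Fröhlich and H.-R. Ott, arXiv:1101.4852.
6. R. Abou-Chacra, P. W. Anderson and D. J. Thouless, J. Phys. C **6**, 1734 (1973).
7. V. Bapst, J. Math. Phys. **55**, 092101 (2014).
8. M. Aizenman and S. Warzel, J. Eur. Math. Soc. **15**, 1167 (2013).
9. A. Aggarwal and P. Lopatto, arXiv:2503.08949.
10. A. Klein and C. Sadel, Math. Nachr. **285**, 5 (2012).
11. M. Shamis, arXiv:1304.4461.
12. J. D. Miller and B. Derrida, J. Stat. Phys. **75**, 357 (1994).
13. M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993); M. Aizenman and S. Warzel, *Random Operators* (American Mathematical Society, 2015).
14. É. Brunet and B. Derrida, Phys. Rev. E **56**, 2597 (1997).
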